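\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\ff}{\mathcal F}
\newcommand{\aaa}{\mathcal A}
\newcommand{\bb}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\hh}{\mathcal H}
\newcommand{\sph}{\mathcal S}
\newcommand{\uu}{\mathcal U}
\newcommand{\dd}{\mathcal D}
\newcommand{\ww}{\mathcal W}
\newcommand{\xx}{\mathcal X}
\newcommand{\pp}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{tw}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{gypo}{Conjecture}
\newtheorem{prb}{Problem}
\newtheorem{defn}{Definition}

\title{Cross $t$-intersecting families and the Complete Intersection Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
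\maketitle

\begin{abstract}
We prove a stability version of the Complete Intersection Theorem for cross $t$-intersecting families in ${[n]\choose k}$. It holds for all $t$ once $n\ge C(k-t)$, where $C$ does not depend on $t$. We give two applications in this range. First, the product of the sizes of two such families is at most the square of the size of the largest Frankl family, as conjectured by Frankl, Lee, Siggers and Tokushige. Second, we determine the treewidth of generalized Kneser graphs. This answers a question of Metsch positively for all large $t$. We also show that the answer is negative for $t=2,3$.
\end{abstract}

\section{Introduction and main results}

Two families $\aaa,\bb\subset{[n]\choose k}$ are {\it cross $t$-intersecting} if $|A\cap B|\ge t$ for all $A\in\aaa$, $B\in\bb$. If this holds with $\aaa=\bb$, then $\aaa$ is {\it $t$-intersecting}. Throughout the paper,
$$k>t\ge1,\qquad n>2k-t,\qquad r:=k-t.$$
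A {\it Frankl family} is a family $\{F\in{[n]\choose k}:|F\cap K|\ge t+i\}$, where $|K|=t+2i$ and $0\le i\le r$. Let $\alpha=\alpha(n,k,t)$ be the largest size of a Frankl family. The Complete Intersection Theorem of Ahlswede and Khachatrian reads as follows.

\begin{thm}[\cite{AK}]\label{thmak}
Every $t$-intersecting family in ${[n]\choose k}$ has size at most $\alpha$. A Frankl family has size $\alpha$ if $(r+1)\big(2+\frac{t-1}{i+1}\big)\le n\le(r+1)\big(2+\frac{t-1}{i}\big)$, where the upper bound is omitted for $i=0$.
\end{thm}

In particular, $\alpha={n-t\choose k-t}$ for $n\ge(t+1)(k-t+1)$. This case is the exact Erd\H os--Ko--Rado theorem \cite{EKR,Fra78,Wil}. Frankl, Lee, Siggers and Tokushige proposed an extension of Theorem~\ref{thmak} to two families.

\begin{gypo}[\cite{FLST}]\label{conj}
If $\aaa,\bb\subset{[n]\choose k}$ are cross $t$-intersecting, then $|\aaa||\bb|\le\alpha^2$.
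\end{gypo}

The case $t=1$ is due to Pyber \cite{Pyb}, and the case $t\ge14$, $n\ge(t+1)k$ was proved in \cite{FLST}. The range $n\ge(t+1)(k-t+1)$ was completed by Zhang and Wu \cite{ZW} for $t\ge3$ and by Tanaka and Tokushige \cite{TT} for $t=2$. Below this range, the closest results that we know are those of Lee, Siggers and Tokushige \cite{LST1,LST2}. They treat the weighted version when the optimal $i$ is fixed and $t$ is large in terms of $i$. In our first theorem, the optimal $i$ may grow linearly with $t$.

\begin{thm}\label{thmprod}
There is an absolute constant $C$ such that the following holds for $n\ge C(k-t)$. If $\aaa,\bb\subset{[n]\choose k}$ are cross $t$-intersecting, then $|\aaa||\bb|\le\alpha^2$. Equality holds only if $\aaa=\bb$ is a Frankl family of size $\alpha$.
\end{thm}

Thus Conjecture~\ref{conj} is true for every $t$ if $n\ge Ck$, and for every $n$ if $t\ge(1-1/C)k$. We do not settle it for $n<C(k-t)$. Let us deduce the weighted version. For $\ff\subset2^{[n]}$, put $\mu_p(\ff):=\sum_{F\in\ff}p^{|F|}(1-p)^{n-|F|}$.

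\begin{cor}
There is an absolute constant $p_0>0$ such that, for all $t\ge1$, $0<p\le p_0$ and cross $t$-intersecting $\aaa,\bb\subset2^{[n]}$,
$$\sqrt{\mu_p(\aaa)\mu_p(\bb)}\le\max_{i\ge0}\Pr\big[\mathrm{Bin}(t+2i,p)\ge t+i\big].$$
\end{cor}
\begin{proof}
Take $p_0=1/\max\{C,3\}$, let $m\to\infty$ and put $k=\lfloor pm\rfloor$. The family $\{F\in{[m]\choose k}:F\cap[n]\in\aaa\}$ has density tending to $\mu_p(\aaa)$, and similarly for $\bb$. Apply Theorem~\ref{thmprod} to these two families. By Theorem~\ref{thmak}, the optimal $i$ stays bounded, and the inequality follows in the limit.
\end{proof}

Our second theorem concerns the {\it generalized Kneser graph} $KG(n,k,t)$. Its vertex set is ${[n]\choose k}$, and $F,G$ are {\it adjacent} if $|F\cap G|<t$. A {\it tree decomposition} of a graph assigns a set of vertices, called a {\it bag}, to each node of a tree. Every edge must lie in some bag, and the bags containing any given vertex must form a non-empty subtree. The {\it treewidth} $\tw$ is the least possible size of the largest bag, minus one.

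Harvey and Wood \cite{HW} initiated the study of the treewidth of Kneser graphs. For $t\ge2$, Liu, Cao and Lu \cite{LCL} proved that
\begin{equation}\label{eqmetsch}
\tw\big(KG(n,k,t)\big)={n\choose k}-{n-t\choose k-t}-1
\end{equation}
for $n\ge2(k-t)(t+1){k\choose t}+k+t+1$. Metsch \cite{Met} lowered the bound on $n$ to the order of $\frac t{\log t}k(k-t)^2$. He showed that \eqref{eqmetsch} fails for $n<(t+1)(k-t+1)$, and asked whether it holds for all $n\ge(t+1)(k-t+1)$. He confirmed this when $k-t$ is fixed and $k$ is large.

\begin{thm}\label{thmtw}
There is an absolute constant $C$ such that, for $t\ge2$ and $n\ge C(k-t)$,
$$\tw\big(KG(n,k,t)\big)={n\choose k}-\alpha(n,k,t)-1.$$
In particular, if $t\ge C$, then \eqref{eqmetsch} holds if and only if $n\ge(t+1)(k-t+1)$.
\end{thm}

Some restriction on $t$ is needed in the last statement.

\begin{prop}\label{propex}
Equality \eqref{eqmetsch} fails if $t\in\{2,3\}$, $k\ge t+2$ and $n=(t+1)(k-t+1)$.
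\end{prop}

Both theorems are derived from one stability result. Write $\oplus$ for the symmetric difference. For $K\subset[n]$ and an integer $\rho\ge 0$, define the {\it ball} and the {\it sphere}
$$\hh(K,\rho):=\Big\{F\in{[n]\choose k}:|F\oplus K|\le\rho\Big\},\qquad \sph(K,\rho):=\Big\{F\in{[n]\choose k}:|F\oplus K|=\rho\Big\}.$$
Two $k$-sets satisfy $|F\cap G|\ge t$ if and only if $|F\oplus G|\le2r$. Hence two concentric balls whose radii sum to $2r$ are cross $t$-intersecting. The Frankl families are the balls $\hh(K,r)$ with $|K|=t+2i$.

\begin{thm}\label{thmstab}
For every $\eps>0$ there is $C=C(\eps)$ such that the following holds for $n\ge C(k-t)$. Let $\aaa,\bb\subset{[n]\choose k}$ be cross $t$-intersecting with $|\aaa||\bb|\ge\eps\alpha^2$. Then there are $K,\rho,\rho'$ with $\rho+\rho'=2r$ such that
$$|\aaa\setminus\sph(K,\rho)|\le\eps|\aaa|\qquad\text{and}\qquad|\bb\setminus\sph(K,\rho')|\le\eps|\bb|.$$
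If, moreover, $|\aaa|,|\bb|\ge\eps\alpha$, then we may take $\rho=\rho'=r$.
\end{thm}

Unequal radii cannot be avoided. For $n=(t+1)(r+1)$ and $t\to\infty$, the product of the sizes of $\hh([t+1],r-1)$ and $\hh([t+1],r+1)$ is asymptotic to $\alpha^2$.

The proof adapts the method of Frankl and Kupavskii \cite{FK}, who obtained sharp stability for $t=1$ in terms of {\it diversity}, the number of sets outside the nearest star (cf.\ also \cite{KZ,KLo,HK}). Their idea is to rule out a range of values of the diversity, and then to transform the families in steps that cannot jump over this range. We do the same with spheres in place of stars. A correlation inequality also enters both proofs. Ellis, Keller and Lifshitz \cite{EKL} used shifting to prove stability in Theorem~\ref{thmak} for fixed $t$, and Wen and Lv \cite{WL} studied the diversity of cross $t$-intersecting families for large $n$. The main new ingredients here are Lemmas~\ref{lemkey} and~\ref{lemshifted}, both of which are uniform in $t$.

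Sections~\ref{sec2}--\ref{sec4} contain the tools. Theorems~\ref{thmstab}, \ref{thmprod} and~\ref{thmtw} are proved in Sections~\ref{sec5}, \ref{sec6} and~\ref{sec7}, respectively.

We put $\lambda:=r/n$ and assume that $\lambda$ is sufficiently small in terms of the constants $c,\eps>0$ that appear below. For fixed $c$ and $\eps$, the symbol $o(1)$ denotes a quantity that tends to $0$ as $\lambda\to0$, uniformly in all other parameters. Note that $k>r$ and $n-k>r$.

\section{Shifting}\label{sec2}

Let $1\le i<j\le n$. The {\it shift} $S_{ij}$ replaces $j$ by $i$ in each $F\in\ff$ with $F\cap\{i,j\}=\{j\}$, unless the resulting set is already in $\ff$. A family is {\it shifted} if no shift changes it. Shifts preserve size, and applying the same shift to two cross $t$-intersecting families keeps them cross $t$-intersecting. After finitely many such steps both families are shifted (see \cite{Fra87}). The next lemma is due to Frankl \cite{Fra87}, and we recall its proof.

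\begin{lem}\label{lemwalk}
Let $\aaa,\bb$ be shifted and cross $t$-intersecting. For any $F\in\aaa$ and $G\in\bb$ there is $m\in\{0,\ldots,n\}$ with $|F\oplus[m]|+|G\oplus[m]|\le2r$.
\end{lem}
\begin{proof}
The inequality is equivalent to $|F\cap[m]|+|G\cap[m]|\ge m+t$. Take a counterexample with $|F\cap G|$ minimal, and let $z$ be the $t$-th smallest element of $F\cap G$. The inequality fails for $m=z$, so some $i<z$ lies outside $F\cup G$. Replace $z$ by $i$ in $F$. The new set is in $\aaa$ and has a smaller intersection with $G$. The inequality still fails for $m\ge z$, where nothing has changed. It also fails for $m<z$, because the two sets have fewer than $t$ common elements in $[m]$. This contradicts minimality.
\end{proof}

\section{Spheres and balls}\label{sec3}

All sets $F$ of a non-empty sphere $\sph(K,\rho)$ have the same values $x=|K\setminus F|$ and $y=|F\setminus K|$. We call $(x,y)$ the {\it type} of the sphere. Put $M:=|K|=k+x-y$ and $N:=n-M$. Then $\rho=x+y$, and the sphere has size
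$$g(x,y):={M\choose x}{N\choose y}.$$
Every pair with $0\le x\le n-k$, $0\le y\le k$ is a type. Whenever the types involved exist,
\begin{equation}\label{eqratio}
\begin{aligned}
\frac{g(x+1,y)}{g(x,y)}&=\frac{M+1}{x+1}\cdot\frac{N-y}N=\Big(1+\frac{k-y}{x+1}\Big)\frac{n-k-x}{n-k-x+y},\\
\frac{g(x,y+1)}{g(x,y)}&=\frac{N+1}{y+1}\cdot\frac{M-x}M=\Big(1+\frac{n-k-x}{y+1}\Big)\frac{k-y}{k-y+x}.
\end{aligned}
\end{equation}
Both ratios are non-increasing in $x$ and in $y$. Also, \eqref{eqratio} implies
\begin{equation}\label{eqdown}
g(x,y)\le\frac Mx\,g(x-1,y)\ \text{ if }x\ge1,\qquad g(x,y)\le\frac Ny\,g(x,y-1)\ \text{ if }y\ge1.
\end{equation}
Let $w_\rho$ be the largest size of a sphere of radius $\rho$.

\begin{lem}\label{lemsph}
\begin{itemize}
\item[(i)] We have $w_\rho\le(4\lambda)^{r-\rho}\alpha$ for $\rho\le r$, and $w_\rho\le\lambda^{r-\rho}\alpha$ for $\rho\ge r$.
\item[(ii)] For any $K,K',\rho,\rho'$, put $\sigma:=2r-\rho-\rho'$ and $D:=\big||K|-|K'|\big|$. Then
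$$|\sph(K,\rho)|\,|\sph(K',\rho')|\le4^{|\sigma|+D+1}\lambda^\sigma\alpha^2.$$
\end{itemize}
\end{lem}
\begin{proof}
(i) A sphere of radius $r$ lies in a Frankl family, so $w_r\le\alpha$. Let $x+y=\rho>r$. One of the factors $M/x$, $N/y$ in \eqref{eqdown} is at most $n/\rho$, so $w_\rho\le w_{\rho-1}/\lambda$.

Now let $x+y=\rho<r$. Then $N-y=n-k-x>y$ and $M-x=k-y>x$, so $\frac{N-y}N,\frac{M-x}M\ge\frac12$. One of $\frac{M+1}{x+1},\frac{N+1}{y+1}$ is at least $\frac{n+2}{\rho+2}\ge\frac1{2\lambda}$. By \eqref{eqratio}, $w_\rho\le4\lambda w_{\rho+1}$.

(ii) Let the types be $(x,y)$ and $(x',y')$, where $\rho\le\rho'$. We claim that the product is at most $w_{\rho_1}w_{\rho_2}$ for some $\rho_1,\rho_2$ with $\rho_1+\rho_2=\rho+\rho'$ and $|\rho_1-\rho_2|\le D+1$.

This is clear if $\rho'-\rho\le D+1$. Otherwise $x\le x'$ and $y\le y'$, since $D=|(x'-x)-(y'-y)|$. If $x<x'$, then the monotonicity of the ratios \eqref{eqratio} gives
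$$g(x,y)g(x',y')\le g(x+1,y)g(x'-1,y'),$$
and the same applies to the second coordinate. Use such moves to reduce both differences $x'-x$, $y'-y$ to at most $1$. If both are then equal to $1$, make one more move. The resulting radii differ by at most $1$, which proves the claim.

Finally, $(r-\rho_1)_++(r-\rho_2)_+\le|\sigma|+D+1$, where $a_+:=\max\{a,0\}$. It remains to apply (i).
\end{proof}

Since $w_0=1$, part (i) also shows that $\alpha\ge1/(4\lambda)$, so $\alpha$ is large.

\begin{defn}
A triple $(K,\rho,\rho')$ is {\rm $c$-good} if $\rho+\rho'=2r$ and $|\sph(K,\rho)|\,|\sph(K,\rho')|\ge c\alpha^2$.
\end{defn}

\begin{lem}\label{lemgood}
Let $(K,\rho,\rho')$ be $c$-good, and let $(x,y)$ be the type of $\sph(K,\rho)$. Then the following hold, and by symmetry they also hold for $\rho'$.
\begin{itemize}
\item[(i)] $x\le64\lambda M/c$ and $y\le64\lambda N/c$;
\item[(ii)] $|\hh(K,\rho)|=(1+o(1))|\sph(K,\rho)|$;
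\item[(iii)] $|\sph(K,\rho+2j)|\le(2\lambda^3)^{-j}|\sph(K,\rho)|$ for all $j\ge1$.
\end{itemize}
\end{lem}
\begin{proof}
Put $g':=|\sph(K,\rho')|$. Every $k$-set is at distance more than $r$ from both $\emptyset$ and $[n]$, so $M,N\ge1$.

(i) Let $x\ge1$. Lemma~\ref{lemsph}~(ii) gives $g(x-1,y)g'\le64\lambda\alpha^2$. By \eqref{eqdown}, $c\le64\lambda M/x$. The proof for $y$ is the same.

(ii) The ball is the union of the concentric spheres of types $(x-j,y-j)$, $j\ge0$. Each is smaller than the previous one by a factor of at most $\frac{xy}{(M-x+1)(N-y+1)}$, which is $o(1)$ by (i).

(iii) By (i), $y\le N/2$. Thus $(x+1,y)$ is a type, and $g(x+1,y)\ge\frac M{2(x+1)}g(x,y)$. Lemma~\ref{lemsph}~(ii) gives $g(x+1,y)g'\le64\alpha^2/\lambda$. Hence $\frac M{x+1}\le\frac{128}{c\lambda}$, and likewise $\frac N{y+1}\le\frac{128}{c\lambda}$. It remains to note that
$${M\choose x+j}{N\choose y+j}\le\Big(\frac{MN}{(x+1)(y+1)}\Big)^jg(x,y).\qedhere$$
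\end{proof}

Next, we verify Conjecture~\ref{conj} for concentric balls. This does not need $\lambda$ to be small.

\begin{lem}\label{lemballs}
Suppose that $\rho+\rho'=2r$, $\rho\ne\rho'$, and that the spheres $\sph(K,\rho)$, $\sph(K,\rho')$ are non-empty. Then $|\hh(K,\rho)|\,|\hh(K,\rho')|<\alpha^2$.
\end{lem}
\begin{proof}
Put $e_l:={M\choose l}{N\choose k-l}$ and $T_l:=\sum_{i\ge l}e_i$. The two balls have sizes $T_{l_1}$ and $T_{l_2}$, where $l_1+l_2=M+t$, $l_1\ne l_2$ and $e_{l_1},e_{l_2}>0$.

The sequence $e_l$ is log-concave, so $T_l/e_l$ is strictly decreasing on its support. Therefore so is $T_{l+1}/T_l=1-e_l/T_l$. Consequently, if $|l_1-l_2|\ge2$, then moving both indices one step towards each other strictly increases $T_{l_1}T_{l_2}$. If $M+t$ is even, we get $T_{l_1}T_{l_2}<T_{(M+t)/2}^2\le\alpha^2$.

Let $M+t=2l+1$. Then $T_{l_1}T_{l_2}\le T_lT_{l+1}$. Put $\xi:=\frac{M-l}M>0$ and $\zeta:=\frac{k-l}N>0$. For $z\in K$ and $z'\notin K$, the families
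$$\{F:|F\cap(K\setminus\{z\})|\ge l\}\quad\text{and}\quad\{F:|F\cap(K\cup\{z'\})|\ge l+1\}$$
are $t$-intersecting. Their sizes are $T_{l+1}+\xi e_l$ and $T_{l+1}+\zeta e_l$. So it suffices to show that the product of these two numbers exceeds $T_{l+1}(T_{l+1}+e_l)$, that is,
$$(1-\xi-\zeta)T_{l+1}<\xi\zeta e_l.$$
This is obvious if $\xi+\zeta\ge1$. Otherwise
$$\frac{e_{l+1}}{e_l}=\frac{(M-l)(k-l)}{(l+1)(N-k+l+1)}<q:=\frac{\xi\zeta}{(1-\xi)(1-\zeta)}<1,$$
and log-concavity gives $T_{l+1}<\frac q{1-q}e_l=\frac{\xi\zeta}{1-\xi-\zeta}e_l$.
\end{proof}

\section{Common neighbours}\label{sec4}

The following inequalities are in the spirit of Talagrand \cite{Tal}, whose inductive method we use.

\begin{lem}\label{lemtal}
Let $0<\tau\le1/4$ and $\theta:=3\tau$. Let $\uu\subset2^V$ be a non-empty up-set, and put $u:=\mu_\tau(\uu)$ and $d(R):=\min_{Z\in\uu}|R\cap Z|$. If $R\subset V$ is distributed according to $\mu_\tau$, then
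$$\Pr[d(R)=0]\ge u^\theta\qquad\text{and}\qquad\E\,2^{d(R)}\le u^{-\theta}.$$
\end{lem}
\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial. Fix $z\in V$. Let $\uu_0\subset\uu_1$ be the up-sets on $V\setminus\{z\}$ formed by the sets $Z$ with $Z\in\uu$ and with $Z\cup\{z\}\in\uu$, respectively. Define $u_0,u_1,d_0,d_1$ accordingly, with $d_0=\infty$ if $\uu_0=\emptyset$, and put $s:=u_0/u_1$. Since $\theta\le1$ and $\theta(1-\tau)\ge2\tau$,
\begin{equation}\label{eqtal}
(u/u_1)^\theta=\big(1-(1-\tau)(1-s)\big)^\theta\le1-2\tau(1-s).
\end{equation}
Write $R':=R\setminus\{z\}$. If $z\notin R$, then $d(R)\le d_1(R')$. If $z\in R$, then $d(R)\le\min\{d_0(R'),1+d_1(R')\}$. By induction,
\begin{align*}
\Pr[d(R)=0]&\ge u_1^\theta(1-\tau+\tau s^\theta)\ge u_1^\theta\big(1-\tau(1-s)\big),\\
\E\,2^{d(R)}&\le u_1^{-\theta}\big(1-\tau+\tau\min\{s^{-\theta},2\}\big)\le u_1^{-\theta}\big(1+2\tau(1-s)\big).
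\end{align*}
In the last step we used $\min\{1/s,2\}\le3-2s$. Both claims now follow from \eqref{eqtal}.
\end{proof}

We also need the Harris--Kleitman inequality \cite{Har,Kle}: $\mu_\tau(\dd_1\cap\dd_2)\ge\mu_\tau(\dd_1)\mu_\tau(\dd_2)$ for any down-sets $\dd_1,\dd_2\subset2^{[n]}$. In the next lemma, which is the key to all three theorems, neighbours are taken in $KG(n,k,t)$.

\begin{lem}\label{lemkey}
Let $(K,\rho,\rho')$ be $c$-good and $0<\delta\le1$. Suppose that each of $\G_1,\G_2\subset{[n]\choose k}\setminus\hh(K,\rho')$ has size at least $\delta|\sph(K,\rho')|$. Then the proportion of the sets in $\sph(K,\rho)$ that have both a neighbour in $\G_1$ and a neighbour in $\G_2$ is at least
$$(1-o(1))\,\delta^{12\sqrt\lambda}\ \ge\ \sqrt\delta/2.$$
\end{lem}
\begin{proof}
Put $\tau:=\sqrt\lambda$ and $\theta:=3\tau$. Let $(x,y)$ and $(x',y')$ be the types of $\sph(K,\rho)$ and $\sph(K,\rho')$. We call $K$ and $[n]\setminus K$ the two {\it parts}.

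{\sc Step 1.} We associate a down-set with each $\G\in\{\G_1,\G_2\}$. All $k$-sets have distances of the same parity from $K$. So for some $j\ge1$, the family $\G':=\G\cap\sph(K,\rho'+2j)$ has size at least $2^{-j}\delta|\sph(K,\rho')|$. By Lemma~\ref{lemgood}~(iii), its density in $\sph(K,\rho'+2j)$ is at least $\delta\lambda^{3j}$.

For $G\in\G'$, the set $Z:=G\oplus K$ has $x'+j$ and $y'+j$ elements in the two parts. For $F\in\sph(K,\rho)$, the set $R:=F\oplus K$ has $x$ and $y$ elements in them. We have $|F\oplus G|=2r+2j-2|R\cap Z|$. Hence
\begin{equation}\label{eqadj}
F\text{ is adjacent to }G\quad\Longleftrightarrow\quad|R\cap Z|<j.
\end{equation}

Call the first part {\it light} if $x'+j\le\tau M$, and the second part {\it light} if $y'+j\le\tau N$. Let $V$ be the union of the light parts. By Lemma~\ref{lemgood}~(i), $4x+x'\le\tau M$. So if the first part is not light, then $x<j/4$. Likewise, $y<j/4$ if the second part is not light. Define
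$$\dd:=\big\{R\subset[n]:|R\cap(G\oplus K)\cap V|<j/2\text{ for some }G\in\G'\big\}.$$
This is a down-set. By \eqref{eqadj}, every $F\in\sph(K,\rho)$ with $F\oplus K\in\dd$ has a neighbour in $\G$.

{\sc Step 2.} We show that $\mu_\tau(\dd)\ge(1-o(1))\delta^{2\theta}$. Let $\uu\subset2^V$ be the up-set generated by the sets $(G\oplus K)\cap V$ with $G\in\G'$.

A median of $\mathrm{Bin}(m,\tau)$ is at least $\lfloor\tau m\rfloor$. So, with probability at least $1/4$, a $\mu_\tau$-random subset of $V$ has at least as many elements in each light part as the sets $Z$ do. On this event, pass to a uniformly random subset with exactly these numbers of elements. It is distributed as $(G\oplus K)\cap V$ for a uniformly random $G\in\sph(K,\rho'+2j)$. Therefore $\mu_\tau(\uu)\ge\delta\lambda^{3j}/4$, and so
$$\mu_\tau(\uu)^\theta\ge e^{-h-\eta j},\qquad\text{where }h:=\theta\ln(4/\delta)\text{ and }\eta:=3\theta\ln(1/\lambda)=o(1).$$
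In the notation of Lemma~\ref{lemtal}, $\mu_\tau(\dd)=\Pr[d(R)<j/2]$. If $j\le4h+\eta^{-1/2}$, then the first inequality of that lemma gives $\mu_\tau(\dd)\ge e^{-2h-\sqrt\eta}$. Otherwise, the second one and Markov's inequality give
$$1-\mu_\tau(\dd)\le2^{-j/2}e^{h+\eta j}\le e^{h-j/4}\le e^{-\eta^{-1/2}/4}=o(1).$$
Since $e^{-2h}=(1-o(1))\delta^{2\theta}$, the claim holds in both cases.

{\sc Step 3.} Let $\dd_1,\dd_2$ be the down-sets obtained from $\G_1,\G_2$, and put $\dd^*:=\dd_1\cap\dd_2$. The Harris--Kleitman inequality gives $\mu_\tau(\dd^*)\ge(1-o(1))\delta^{4\theta}$. Let $p(a,b)$ be the density of $\dd^*$ among the sets with $a$ and $b$ elements in the two parts. It remains to prove that $\mu_\tau(\dd^*)\le(1+o(1))p(x,y)$.

Since $\dd^*$ is a down-set, $p$ is non-increasing in each variable. Take $R\in\dd^*$ with $a<x$ elements in $K$. Its membership in $\dd_1$ and $\dd_2$ is witnessed by two sets of the form $(G\oplus K)\cap V$, each with at most $\tau M$ elements in $K$. Adding an element outside these two sets keeps $R$ in $\dd^*$. There are at least $M-a-2\tau M\ge(M-a)/2$ such elements in $K\setminus R$. By double counting, $p(a+1,b)\ge p(a,b)/2$ for $a<x$. The same argument works in the second part. Thus, for all $a,b$,
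$$p(a,b)\le2^{(x-a)_++(y-b)_+}\,p(x,y).$$
For independent $X\sim\mathrm{Bin}(M,\tau)$ and $Y\sim\mathrm{Bin}(N,\tau)$, we get
$$\mu_\tau(\dd^*)=\E\,p(X,Y)\le p(x,y)\cdot\E\,2^{(x-X)_+}\cdot\E\,2^{(y-Y)_+}.$$
If $x=0$, then $\E\,2^{(x-X)_+}=1$. If $x\ge1$, then $\tau M\ge cx/(64\sqrt\lambda)$ by Lemma~\ref{lemgood}~(i), and
$$\E\,2^{(x-X)_+}\le1+\E\,2^{x-X}\le1+2^xe^{-\tau M/2}=1+o(1).$$
The last factor is bounded in the same way.
\end{proof}

\section{Stability. Proof of Theorem~\ref{thmstab}}\label{sec5}

We may assume that $\eps<1/2$. In this section, $\aaa,\bb$ are cross $t$-intersecting and $|\aaa||\bb|\ge\eps\alpha^2$. We call the pair {\it concentrated} if, for some $K,\rho,\rho'$ with $\rho+\rho'=2r$, at least half of $\aaa$ lies in $\sph(K,\rho)$ and at least half of $\bb$ lies in $\sph(K,\rho')$. The proof rests on two lemmas. The first deals with shifted families.

\begin{lem}\label{lemshifted}
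If $\aaa$ and $\bb$ are shifted, then the pair is concentrated.
\end{lem}
\begin{proof}
For a $k$-set $F$, put $d_F(m):=|F\oplus[m]|$ and
$$u(F):=\min_{0\le m\le n}\big(2d_F(m)+m\big),\qquad v(F):=\min_{0\le m\le n}\big(2d_F(m)-m\big).$$
By Lemma~\ref{lemwalk}, $u(F)+v(G)\le4r$ and $v(F)+u(G)\le4r$ for all $F\in\aaa$, $G\in\bb$. Define real numbers $\rho_0,m_0$ by
$$\max_{F\in\aaa}u(F)=2\rho_0+m_0,\qquad\max_{F\in\aaa}v(F)=2\rho_0-m_0,$$
and put $\rho_0':=2r-\rho_0$. Then $u(G)\le2\rho_0'+m_0$ and $v(G)\le2\rho_0'-m_0$ for all $G\in\bb$.

Take $F\in\aaa$, and let $m_1,m_2$ attain the minima in $u(F),v(F)$, respectively. Put $L:=|m_1-m_2|$ and
$$K_F:=[\min\{m_1,m_2\}]\cup\big(F\cap[\max\{m_1,m_2\}]\big),\qquad e:=|F\oplus K_F|,\qquad s:=\rho_0-e.$$
Both $d_F(m_1)$ and $d_F(m_2)$ are at least $e$, and their sum is $2e+L$. It follows that
$$4\rho_0\ge u(F)+v(F)\ge4e+L,\qquad2\rho_0+m_0\ge2e+m_1,\qquad2\rho_0-m_0\ge2e-m_2.$$
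In other words, $L\le4s$, $m_1\le m_0+2s$ and $m_2\ge m_0-2s$. Hence $s\ge0$ and $m_1,m_2\in[m_0-6s,m_0+6s]$. For $G\in\bb$, define $K_G,e',s'$ in the same way, using $\rho_0'$ instead of $\rho_0$.

We classify the pairs $(F,G)\in\aaa\times\bb$ by the non-negative integer $\sigma:=s+s'=2r-e-e'$. Both $K_F$ and $K_G$ contain all elements of $[n]$ that are at most $m_0-6\sigma$, and no elements larger than $m_0+6\sigma$. So, for given $\sigma$, there are at most $2^{12\sigma}$ possibilities for each of them, and their sizes differ by at most $12\sigma$. There are at most $\sigma+1$ possibilities for $(e,e')$. Since $(F,G)\in\sph(K_F,e)\times\sph(K_G,e')$, Lemma~\ref{lemsph}~(ii) shows that the number of pairs with $\sigma\ge1$ is at most
$$\sum_{\sigma\ge1}(\sigma+1)\,2^{24\sigma}\,4^{13\sigma+1}\lambda^\sigma\alpha^2=o(\alpha^2).$$
Thus at least half of the pairs have $\sigma=0$. All of these lie in $\sph([m_0],\rho_0)\times\sph([m_0],\rho_0')$, and the lemma follows.
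\end{proof}

The second lemma says that the error can be recovered after each shift, so that it does not accumulate.

\begin{lem}\label{lemunshift}
Suppose that $(\aaa,\bb)$ or $(S_{ij}(\aaa),S_{ij}(\bb))$ is concentrated. Then there are $K,\rho,\rho'$ with $\rho+\rho'=2r$ such that $|\aaa\setminus\sph(K,\rho)|=o(|\aaa|)$ and $|\bb\setminus\sph(K,\rho')|=o(|\bb|)$. In particular, $(\aaa,\bb)$ is concentrated.
\end{lem}
\begin{proof}
Let $K,\rho,\rho'$ witness the assumption, and write $\sph:=\sph(K,\rho)$, $\sph':=\sph(K,\rho')$. Then $|\aaa|\le2|\sph|$ and $|\bb|\le2|\sph'|$, so the triple is $\eps/4$-good. Lemma~\ref{lemsph}~(ii) gives $|\sph||\sph'|\le4\alpha^2$. Consequently,
\begin{equation}\label{eqsizes}
|\aaa|\ge\eps|\sph|/8\qquad\text{and}\qquad|\bb|\ge\eps|\sph'|/8.
\end{equation}
Let $\pi$ be the transposition of $i$ and $j$. The shift sends each set $F$ to $F$ or to $\pi(F)$. Hence at least a quarter of $\aaa$ lies in $\sph(K,\rho)$ or at least a quarter lies in $\sph(\pi(K),\rho)$. Replacing $K$ by $\pi(K)$ does not change the sizes of the spheres. So we may assume that $|\aaa\cap\sph|\ge\eps|\sph|/32$.

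Fix $\delta\in(0,1]$. Suppose that $\bb$ has at least $\delta|\sph'|$ sets outside $\hh(K,\rho')$. Apply Lemma~\ref{lemkey} with both $\G_1$ and $\G_2$ equal to the family of these sets. We get that all but $o(|\sph|)$ sets of $\sph$ have a neighbour in $\bb$. No set of $\aaa$ has such a neighbour, a contradiction.

As $\delta$ was arbitrary, Lemma~\ref{lemgood}~(ii) and \eqref{eqsizes} give $|\bb\setminus\sph'|=o(|\sph'|)=o(|\bb|)$. In particular, $|\bb\cap\sph'|\ge\eps|\sph'|/32$. The same argument with the two families exchanged gives $|\aaa\setminus\sph|=o(|\aaa|)$.
\end{proof}

To prove Theorem~\ref{thmstab}, apply simultaneous shifts until both families are shifted. The final pair is concentrated by Lemma~\ref{lemshifted}. Going backwards with Lemma~\ref{lemunshift}, we see that every pair in the sequence is concentrated, and that the original pair satisfies the required inequalities. If $\rho\ne\rho'$, then one of the two spheres has radius less than $r$. By Lemma~\ref{lemsph}~(i), it has size at most $4\lambda\alpha$. This is impossible when $|\aaa|,|\bb|\ge\eps\alpha$.

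\section{The product of sizes. Proof of Theorem~\ref{thmprod}}\label{sec6}

Suppose that $|\aaa||\bb|\ge\alpha^2$, and apply Theorem~\ref{thmstab} with $\eps=10^{-3}$. The resulting triple $(K,\rho,\rho')$ is $1/2$-good. Denote the two spheres by $\sph,\sph'$ and the corresponding balls by $\hh,\hh'$. Put
$$\delta:=\frac{|\aaa\setminus\hh|}{|\sph|},\qquad\delta':=\frac{|\bb\setminus\hh'|}{|\sph'|}.$$
Both numbers are at most $1/999$, and by symmetry we may assume that $\delta\le\delta'$. By Lemma~\ref{lemballs} and Theorem~\ref{thmak}, $|\hh||\hh'|\le\alpha^2$.

Suppose that $\delta'>0$. Lemma~\ref{lemkey}, applied to $\G_1=\G_2=\bb\setminus\hh'$, gives $|\sph\setminus\aaa|\ge\sqrt{\delta'}\,|\sph|/2$. Using $\delta\le\sqrt{\delta'}/30$ and Lemma~\ref{lemgood}~(ii), we get
$$|\aaa|\le|\hh|-\Big(\frac{\sqrt{\delta'}}2-\delta\Big)|\sph|\le\big(1-0.4\sqrt{\delta'}\big)|\hh|,\qquad|\bb|\le(1+\delta')|\hh'|.$$
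Therefore $|\aaa||\bb|<|\hh||\hh'|\le\alpha^2$, a contradiction.

Thus $\aaa\subset\hh$ and $\bb\subset\hh'$. Lemma~\ref{lemballs} now forces $\rho=\rho'=r$, and so $\aaa=\bb=\hh$ is a Frankl family of size $\alpha$.

\section{Treewidth. Proof of Theorem~\ref{thmtw}}\label{sec7}

For a $k$-set $F$, let $\Gamma[F]$ consist of $F$ and its neighbours. The upper bound uses the construction of Harvey and Wood \cite{HW}. Take a Frankl family $\ff$ of size $\alpha$. Use the central bag ${[n]\choose k}\setminus\ff$, and attach to it a leaf bag $\Gamma[F]$ for each $F\in\ff$.

The ball $\hh(F,2r)$ contains $\ff$. It also contains two sets at distance $2r+2$, because $k,n-k>r\ge1$. So some set outside $\ff$ is not adjacent to $F$. Hence every bag has size at most ${n\choose k}-\alpha$, as required.

For the lower bound, we construct a haven in the sense of Seymour and Thomas \cite{ST}. By a {\it component} of a family we mean a connected component of the subgraph of $KG(n,k,t)$ that it induces.

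\begin{lem}\label{lemhaven}
One can choose a component $\beta(\ww)$ of each family $\ww\subset{[n]\choose k}$ with $|\ww|>\alpha$ so that $\ww\subset\ww'$ implies $\beta(\ww)\subset\beta(\ww')$.
\end{lem}
\begin{proof}
We use a simple fact twice. If non-negative numbers are each at most half of their sum, then they can be split into two groups, each with at least a third of the sum.

Put $b_0:=\lfloor\alpha/100\rfloor$. Say that $\ww$ is {\it close} to a Frankl family $\ff=\hh(K,r)$ if $|\ww\setminus\ff|\le b_0$. In this case $|\ff|>0.99\alpha$. By Lemma~\ref{lemsph}~(i), the sphere $\sph:=\sph(K,r)$ then has size at least $0.98\alpha$, so $(K,r,r)$ is $1/2$-good.

The center $K$ is determined by $\ww$. Indeed, let $K'\ne K$ be another such center, and take $z\in K\oplus K'$. By Lemma~\ref{lemgood}~(i) and (ii), all but $o(\alpha)$ sets of $\hh(K,r)$ agree with $K$ on $z$, and the same holds for $K'$. So the two balls share only $o(\alpha)$ sets. This is impossible, as both contain all but $b_0$ sets of $\ww$.

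{\sc Case 1.} The family $\ww$ is close to $\ff$. Put $b:=|\ww\setminus\ff|$. Since $|\ww|>\alpha\ge|\ff|$, we have $|\ff\setminus\ww|<b$. We claim that some component contains more than half of $\ww\setminus\ff$, and we let $\beta(\ww)$ be this component.

If there is no such component, split the components into two groups, each containing at least $b/3$ sets of $\ww\setminus\ff$. Apply Lemma~\ref{lemkey} with $\delta:=b/(3|\sph|)<1/36$. At least $\sqrt\delta\,|\sph|/2\ge b$ sets of $\sph$ have neighbours in both groups. None of them belongs to $\ww$, which contradicts $|\ff\setminus\ww|<b$.

We also need to know that, if $b=b_0$, then $\beta(\ww)$ contains more than half of $\ww$. In this situation $\beta(\ww)$ has at least $|\sph|/300$ sets outside $\ff$. By Lemma~\ref{lemkey}, at least $0.97\alpha$ sets of $\sph$ have a neighbour in $\beta(\ww)$. Fewer than $b_0$ of them lie outside $\ww$. Hence $|\beta(\ww)|\ge0.96\alpha$, while $|\ww|\le1.01\alpha$.

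{\sc Case 2.} The family $\ww$ is not close to any Frankl family. We claim that some component contains more than half of $\ww$, and we let $\beta(\ww)$ be this component.

If there is no such component, split the components into two groups $\aaa,\bb$, each of size more than $\alpha/3$. These families are cross $t$-intersecting. Theorem~\ref{thmstab} with $\eps=1/200$ gives a Frankl family $\ff$ with $|\ww\setminus\ff|\le|\ww|/200$. Then $|\ww\setminus\ff|\le\alpha/199\le b_0$, a contradiction.

It suffices to check monotonicity when $\ww'$ is obtained from $\ww$ by adding one set. For this we only need $\beta(\ww)$ to meet $\beta(\ww')$. Suppose that $\ww'$ is close to $\ff$. Then so is $\ww$. The component $\beta(\ww)$ contains at least half of $\ww'\setminus\ff$, and $\beta(\ww')$ contains more than half, so they meet.

Suppose that $\ww'$ falls under Case~2. Then $\ww$ falls either under Case~2 or under Case~1 with $b=b_0$. Either way, $\beta(\ww)$ contains more than half of $\ww$, and thus at least half of $\ww'$. So again it meets $\beta(\ww')$.
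\end{proof}

Assume that there is a tree decomposition in which every bag $\xx_s$ has size less than ${n\choose k}-\alpha$. The complement $\ww_s$ of $\xx_s$ has size more than $\alpha$. The family $\beta(\ww_s)$ is connected and avoids $\xx_s$. So all bags that meet it lie in a single branch of the tree at $s$. Let $s$ select the edge leading to this branch.

A tree has more nodes than edges, so some edge $ss'$ is selected by both of its ends. Then $\xx_s\cap\xx_{s'}$ separates $\beta(\ww_s)$ from $\beta(\ww_{s'})$. However, both lie in the connected family $\beta(\ww_s\cup\ww_{s'})$, which avoids $\xx_s\cap\xx_{s'}$. This contradiction proves the formula in Theorem~\ref{thmtw}.

If $t\ge C$ and $n\ge(t+1)(k-t+1)$, then $n\ge C(k-t)$ and $\alpha={n-t\choose k-t}$, so \eqref{eqmetsch} holds. The converse is Metsch's result quoted in the introduction.

\subsection{Proof of Proposition~\ref{propex}}
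Put $m:=n-t-3=(t+1)r-2$ and $D:={m\choose r-1}$. Since $r\ge2$, we have $D\ge2$. For a $k$-set $F$, write $\bar F:=[t+3]\setminus F$. Adjacent sets satisfy $|\bar F\cup\bar G|\ge4$.

Let $\ww$ consist of all $F$ with $|\bar F|\le1$ or $\bar F\in{[4]\choose2}$, and let $\xx:={[n]\choose k}\setminus\ww$. For $Q\in{[4]\choose2}$, the class $\pp_Q:=\{F:\bar F=Q\}$ has size $D$. The only edges inside $\ww$ join $\pp_Q$ to $\pp_{[4]\setminus Q}$. We have
\begin{align*}
|\ww|&=6D+(t+3){m\choose r-2}+{m\choose r-3},\\
{n-t\choose r}&={m\choose r}+3D+3{m\choose r-2}+{m\choose r-3}.
\end{align*}
Since ${m\choose r-2}=\frac{r-1}{tr}D$ and ${m\choose r}=\frac{tr-1}rD$, it follows that $|\ww|={n-t\choose r}+(4-t)D$.

Take $\xx$ as the central bag, and attach to it the leaf bags $\Gamma[F]$ for all $F$ with $|\bar F|\le1$. We attach one more branch for each of the three pairs of complementary classes. Let us describe it for $\pp:=\pp_{\{3,4\}}$ and $\pp':=\pp_{\{1,2\}}$.

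Fix $P\in\pp$. Choose a $k$-set $Y$ with $\bar Y=\{1,2,3\}$ that shares with $P$ an element outside $[t+3]$. Then $Y\in\xx$ has no neighbours in $\pp'\cup\{P\}$. The branch starts with the bag $(\xx\cup\pp)\setminus\{P\}$, which is followed by the bag $(\xx\cup\pp)\setminus\{Y\}$. To the latter we attach the leaf bags $\Gamma[F]$ for all $F\in\pp'$. This is a tree decomposition.

A set $F\in\pp'$ is adjacent neither to $Y$ nor to any $Y'$ with $\bar Y'=\{1,2,4\}$. So every bag has size at most $|\xx|+D-1$. Therefore
$$\tw\big(KG(n,k,t)\big)\le{n\choose k}-{n-t\choose k-t}-(3-t)D-2,$$
and \eqref{eqmetsch} fails for $t\in\{2,3\}$.

\section{Open problems}

Our constant $C$ is very large, and we made no attempt to optimize it. Conjecture~\ref{conj} for $n<C(k-t)$ seems to require a different argument. Lemma~\ref{lemballs} holds for all parameters, so it would be enough to solve the following problem.

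\begin{prb}
Show that, for all $n>2k-t$, the maximum of $|\aaa||\bb|$ over cross $t$-intersecting families is attained by two concentric balls.
\end{prb}

We leave Metsch's question undecided for the finitely many $t$ with $4\le t<C$. The family $\ww$ in the proof of Proposition~\ref{propex} has size $\alpha+(4-t)D$, so that construction stops working exactly at $t=4$.

\begin{prb}
Does \eqref{eqmetsch} hold for all $t\ge4$ and $n\ge(t+1)(k-t+1)$?
\end{prb}

Related questions on the gonality and the scramble number of generalized Kneser graphs are raised in \cite{BCHR}.

\begin{thebibliography}{99}

\bibitem{AK} R. Ahlswede and L.H. Khachatrian, {\it The complete intersection theorem for systems of finite sets}, European J. Combin. 18 (1997), 125--136.

\bibitem{BCHR} L.A. Ballinas, W. Caine, D.B. Hopkins and D. Rivera Laboy, {\it On the gonality of Kneser graphs}, arXiv:2609.00258.

\bibitem{EKL} D. Ellis, N. Keller and N. Lifshitz, {\it Stability for the Complete Intersection Theorem, and the forbidden intersection problem of Erd\H os and S\'os}, J. Eur. Math. Soc. 26 (2024), 1611--1654.

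\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, {\it Intersection theorems for systems of finite sets}, Quart. J. Math. 12 (1961), 313--320.

\bibitem{Fra78} P. Frankl, {\it The Erd\H os--Ko--Rado theorem is true for $n=ckt$}, Combinatorics (Proc. Fifth Hungarian Colloq., Keszthely, 1976), Vol. 1, 1978, 365--375.

\bibitem{Fra87} P. Frankl, {\it The shifting technique in extremal set theory}, Surveys in Combinatorics 123 (1987), 81--110.

\bibitem{FK} P. Frankl and A. Kupavskii, {\it Diversity}, J. Combin. Theory Ser. A 182 (2021), 105468.

\bibitem{FLST} P. Frankl, S.J. Lee, M. Siggers and N. Tokushige, {\it An Erd\H os--Ko--Rado theorem for cross $t$-intersecting families}, J. Combin. Theory Ser. A 128 (2014), 207--249.

\bibitem{Har} T.E. Harris, {\it A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. 56 (1960), 13--20.

\bibitem{HW} D.J. Harvey and D.R. Wood, {\it Treewidth of the Kneser graph and the Erd\H os--Ko--Rado theorem}, Electron. J. Combin. 21 (2014), N1, P1.48.

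\bibitem{HK} Y. Huang and A. Kupavskii, {\it Structure and properties of large cross-intersecting families}, arXiv:2606.20085.

\bibitem{KLo} P. Keevash and E. Long, {\it Stability for vertex isoperimetry in the cube}, J. Combin. Theory Ser. B 145 (2020), 113--144.

\bibitem{Kle} D.J. Kleitman, {\it Families of non-disjoint subsets}, J. Combin. Theory 1 (1966), 153--155.

\bibitem{KZ} A. Kupavskii and D. Zakharov, {\it Regular bipartite graphs and intersecting families}, J. Combin. Theory Ser. A 155 (2018), 180--189.

\bibitem{LST1} S.J. Lee, M. Siggers and N. Tokushige, {\it Towards extending the Ahlswede--Khachatrian theorem to cross $t$-intersecting families}, Discrete Appl. Math. 216 (2017), 627--645.

\bibitem{LST2} S.J. Lee, M. Siggers and N. Tokushige, {\it AK-type stability theorems on cross $t$-intersecting families}, European J. Combin. 82 (2019), 102993.

\bibitem{LCL} K. Liu, M. Cao and M. Lu, {\it Treewidth of the generalized Kneser graphs}, Electron. J. Combin. 29 (2022), N1, P1.57.

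\bibitem{Met} K. Metsch, {\it On the treewidth of generalized Kneser graphs}, Australas. J. Combin. 86 (2023), N3, 477--486.

\bibitem{Pyb} L. Pyber, {\it A new generalization of the Erd\H os--Ko--Rado theorem}, J. Combin. Theory Ser. A 43 (1986), 85--90.

\bibitem{ST} P.D. Seymour and R. Thomas, {\it Graph searching and a min-max theorem for tree-width}, J. Combin. Theory Ser. B 58 (1993), 22--33.

\bibitem{Tal} M. Talagrand, {\it Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES 81 (1995), 73--205.

\bibitem{TT} H. Tanaka and N. Tokushige, {\it A semidefinite programming approach to cross $2$-intersecting families}, preprint (2025).

\bibitem{WL} J. Wen and B. Lv, {\it A unified approach to cross-intersection problems with applications to Hilton--Milner type theorems and stability}, arXiv:2607.03315.

\bibitem{Wil} R.M. Wilson, {\it The exact bound in the Erd\H os--Ko--Rado theorem}, Combinatorica 4 (1984), 247--257.

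\bibitem{ZW} H. Zhang and B. Wu, {\it On a conjecture of Tokushige for cross-$t$-intersecting families}, J. Combin. Theory Ser. B 171 (2025), 49--70.

\end{thebibliography}
\end{document}
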